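# Small degrees in minimally *k*-connected subspaces of graphs with ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every edge-minimally $k$-connected graph has a vertex of degree $k$. Diestel asked whether every edge-minimally $k$-connected subspace of a graph with ends has a vertex or an end of degree at most $k$. We show that the answer is yes, for all graphs, if connectivity refers to the deletion of vertices. If ends may be deleted too, the answer is yes precisely when $k\ne2$. Our proof finds the required end at the limit of a chain of separations of order $k$.

## 1. Introduction

A $k$-connected graph is *edge-minimal* if it ceases to be $k$-connected when any one of its edges is deleted. Halin [6] showed that a finite graph of this kind has a vertex of degree $k$. Mader strengthened this result and extended it to infinite graphs:

**Theorem 1.1** (Mader [7, 8]). *Every cycle of an edge-minimally $k$-connected graph, finite or infinite, contains a vertex of degree $k$.*

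In finite graphs, such theorems are useful because every $k$-connected graph has an edge-minimally $k$-connected spanning subgraph. This fails in infinite graphs. For example, a 2-connected spanning subgraph of the double ladder needs infinitely many rungs in both directions, but no particular one.

Diestel [1] therefore proposed to consider subspaces instead of subgraphs. Let $|G|$ be the space formed by a graph $G$ and its ends. A *standard subspace* $X$ of $|G|$ is the closure of a subgraph of $G$. Its *nodes* are the vertices and ends that it contains. The *degree* of a vertex in $X$ is the number of edges of $X$ at that vertex. The *degree* of an end $\omega$ in $X$ is the supremum of the number of arcs in $X$ that end in $\omega$ and are otherwise disjoint.

For a set $S$ of nodes, let $X-S$ be obtained from $X$ by deleting $S$ and the inner points of all edges incident with a vertex in $S$. There are two natural notions of connectivity for a standard subspace $X$ with more than $k$ vertices:

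- $X$ is *$k$-vertex-connected* if $X-S$ is connected for every set $S$ of fewer than $k$ vertices;
- $X$ is *$k$-node-connected* if $X-S$ is connected for every set $S$ of fewer than $k$ nodes.

In either case, $X$ is *edge-minimal* if it loses the property when the interior of any one edge is deleted. Every $k$-connected locally finite graph has an edge-minimally $k$-vertex-connected standard subspace that contains all its vertices [1, 10].

The edges of such a subspace need not form a connected graph. Indeed, they can form a forest of arbitrarily large minimum degree (Example 6.1). So Theorem 1.1 gives no information here, and any analogue of Halin's theorem has to allow for ends. This led to the following question of Diestel [1], which is also discussed in Stein's survey [10].

**Problem 1.2.** *Does every edge-minimally $k$-connected standard subspace contain a vertex or an end of degree at most $k$?*

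We answer this for both notions of connectivity, and without assuming that $G$ is locally finite.

**Theorem 1.** *Let $G$ be a graph, let $k\ge1$, and let $X$ be a standard subspace of $|G|$.*

1. *If $X$ is edge-minimally $k$-vertex-connected, then it has a vertex or an end of degree at most $k$.*
2. *If $X$ is edge-minimally $k$-node-connected and $k\neq2$, then it has a vertex or an end of degree at most $k$.*

The exception in (2) is necessary. There are edge-minimally 2-node-connected subspaces of locally finite graphs whose only end has infinite degree and whose vertices all have arbitrarily large degree (Example 6.2).

Apart from this exception, nodes of small degree occur in abundance near every end:

**Theorem 2.** *Let $G$ be a graph. Let $X$ be a standard subspace of $|G|$ that is edge-minimally $k$-vertex-connected with $k\ge2$, or edge-minimally $k$-node-connected with $k\ge3$. Then every neighbourhood of an end in $X$ contains infinitely many vertices of degree $k$ in $X$, or at least $2^{\aleph_0}$ ends of degree at most $k$ in $X$.*

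Our strategy is as follows. Every edge of $X$, together with $k-1$ nodes, cuts $X$ into two *fragments*. We transfer Mader's analysis of crossing separators [7, 8] to these fragments, and deduce that a vertex of degree greater than $k$ cannot lie in all members of a maximal chain of fragments. Such a chain therefore contains a vertex of degree $k$ in its intersection, or converges to an end. Nested sets with small boundary were also used by Stein [9] to find ends of small degree in graphs that are minimally connected in other senses.

If the separators consist of vertices, then the limit end has degree at most $k$. If they may contain ends, a new difficulty arises: the limit may itself lie in all the separators, and then they say nothing about its degree. Our *splitting theorem*, Theorem 4.1, shows that this can be avoided when $k\ge3$. It also provides the branching that is needed for Theorem 2.

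We fix our terminology in Section 2 and study fragments and their limits in Section 3. The splitting theorem is proved in Section 4, and Theorems 1 and 2 in Section 5. Section 6 contains examples showing that the results are sharp.

## 2. Preliminaries

Graphs are simple and may have any cardinality. For terms not defined here we refer to [2].

Let $Z$ be a finite set of vertices of a graph $G$. For an end $\omega$, let $C(Z,\omega)$ be the component of $G-Z$ that contains a tail of every ray in $\omega$. For a component $C$ of $G-Z$, let $\hat C$ consist of the vertices of $C$ and all ends $\omega$ with $C(Z,\omega)=C$.

In $|G|$, edges are copies of $[0,1]$. A basic neighbourhood of a vertex consists of the vertex and initial parts of its incident edges. A basic neighbourhood of an end $\omega$ consists of $\hat C(Z,\omega)$, the edges of $C(Z,\omega)$, and initial parts of the edges from $C(Z,\omega)$ to $Z$. In the subspace formed by the vertices and ends, every vertex is thus isolated, and every set $\hat C$ is open and closed.

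For locally finite $G$, it makes no difference whether we write 'connected' or 'arc-connected' in the definitions of Section 1, since connected standard subspaces are then locally connected continua [2, Section 8.6]. We always work with topological connectedness.

We need one result about ends.

**Theorem 2.1** (Diestel and Kühn [3]). *Suppose that every finite set $Z\subseteq V(G)$ is assigned a component $C_Z$ of $G-Z$, such that $C_{Z'}\subseteq C_Z$ whenever $Z\subseteq Z'$. Then $G$ has an end $\omega$ with $C(Z,\omega)=C_Z$ for all $Z$.*

Let $X$ be the closure of a subgraph $H$ of $G$, and write $V(X):=V(H)$. Adjacency, paths, rays and cycles will always refer to $H$, unless we name $G$. Let $N(X)$ be the set of nodes of $X$, with the subspace topology. Every end in $X$ lies in the closure of $V(X)$, so every non-empty open subset of $N(X)$ contains a vertex.

To treat both notions of connectivity at once, we fix a set $D$ of *deletable* nodes, which is either $V(X)$ or $N(X)$. We call $X$ *$k$-connected* if it is $k$-vertex-connected in the first case, and if it is $k$-node-connected in the second.

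A *separation* of $X$ is a triple $(A,S,A')$ of disjoint sets with union $N(X)$, such that $S$ is a finite subset of $D$, and $A$ and $A'$ are non-empty and open in $N(X)$. Its *crossing edges* are the edges of $X$ between $A$ and $A'$. Its *order* is $|S|$ plus the number of crossing edges.

The closure $\overline A$ of $A$ lies in $A\cup S$. If $S$ consists of vertices, then $A$ is closed.

**Lemma 2.2.** *If a separation $(A,S,A')$ has no crossing edge, then $X-S$ is the disjoint union of two open sets that contain $A$ and $A'$, respectively. Conversely, if $S\subseteq D$ is finite and $X-S$ is disconnected, then there is a separation $(A,S,A')$ without crossing edges.*

*Proof.* If there is no crossing edge, then every edge of $X-S$ has both endvertices in $A$ or both in $A'$. Add each edge to the corresponding set. The description of the basic neighbourhoods shows that the two resulting sets are open in $X-S$.

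Conversely, partition $X-S$ into two non-empty open sets. Every edge of $X-S$ lies in one of them, together with its endvertices. Their sets of nodes are therefore as required. ∎

The next lemma shows that we may count crossing edges like deleted nodes.

**Lemma 2.3.** *If $X$ is $k$-connected, then every separation of $X$ has order at least $k$. In particular, every vertex has degree at least $k$.*

*Proof.* Suppose that $(A,S,A')$ has order less than $k$.

Assume first that there are non-adjacent vertices $a\in A$ and $a'\in A'$. From every crossing edge, move an endvertex other than $a$ and $a'$ into $S$. This yields a separation of order less than $k$ without crossing edges, contrary to Lemma 2.2.

Hence all $p\ge1$ vertices in $A$ are adjacent to all $q\ge1$ vertices in $A'$. But then
$$|V(X)|\le p+q+|S|\le pq+1+|S|\le k,$$
a contradiction.

The last assertion follows by considering $(\{v\},\emptyset,N(X)\setminus\{v\})$ for a vertex $v$. ∎

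Finally, consider two separations $(A,S,A')$ and $(B,T,B')$, and put
$$U(A,B):=(A\cap T)\cup(S\cap T)\cup(S\cap B).$$
If $A\cap B\ne\emptyset$, then $(A\cap B,\,U(A,B),\,A'\cup B')$ is a separation, which we call the *corner* at $A\cap B$. Each of its crossing edges is a crossing edge of one of the two given separations. The other three corners are defined analogously. Counting the elements of $S$ and $T$ gives
$$|U(A,B)|+|U(A',B')|=|U(A,B')|+|U(A',B)|=|S|+|T|.\tag{2.1}$$

## 3. Fragments

In this and the next section, $X$ is an edge-minimally $k$-connected standard subspace of $|G|$, where $k\ge1$. We call a vertex *small* if it has degree $k$ in $X$, and *large* otherwise. By Lemma 2.3, large vertices have degree at least $k+1$.

### 3.1. Definition and basic properties

Let $(A,S,A')$ be a separation with $|S|=k-1$ whose only crossing edge is $xy$, where $x\in A'$ and $y\in A$. We then call $A$ a *fragment* with *stem* $(x,y)$, *tail* $x$, *head* $y$ and *separator* $S$. The set $A'$ is its *opposite* fragment, with stem $(y,x)$. Whenever we speak of the head, tail or separator of a fragment, we have one such separation in mind.

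**Lemma 3.1.** *For every edge $xy$ of $X$ there is a fragment with stem $(x,y)$.*

*Proof.* Apply Lemma 2.2 to the standard subspace obtained by deleting the interior of $xy$, which is not $k$-connected. We obtain a separation $(A,S,A')$ of $X$ with $|S|<k$ that has no crossing edge other than possibly $xy$. By Lemma 2.3, the edge $xy$ is a crossing edge and $|S|=k-1$. ∎

Fragments are connected, in the following two senses.

**Lemma 3.2.** *Let $B$ be a fragment with head $z$.*

1. *If $B$ avoids a finite set $Z\subseteq V(G)$, then $B\subseteq\hat C$ for the component $C$ of $G-Z$ that contains $z$.*
2. *Let $A$ be a fragment with separator $S$ and tail $x$. If $z\in A$ and $B$ avoids $S\cup\{x\}$, then $B\subseteq A$.*

*Proof.* Let $(B,T,B')$ be the separation of $B$. Put $O:=\hat C$ in (1) and $O:=A$ in (2). In both cases, $B\cap O$ and $B\setminus O$ are open in $N(X)$, no edge of $X$ joins them, and $z\in B\cap O$. If $B\setminus O$ were non-empty, then
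$$(B\setminus O,\;T,\;B'\cup(B\cap O))$$
would be a separation of order $k-1$, contrary to Lemma 2.3. ∎

### 3.2. Fragments at a large vertex

We now compare the fragments of two edges that meet in a large vertex. Part (1) of the next lemma, and the proposition that we derive from it, adapt Mader's argument [7, 8] to our setting.

**Lemma 3.3.** *Let $x$ and $z$ be distinct neighbours of a large vertex $y$. Let $A$ be a fragment with stem $(x,y)$ and opposite $A'$, and let $B$ be a fragment with stem $(y,z)$.*

1. *We have $A'\cap B=\emptyset$. Moreover, $B\setminus A$ is finite and $|B\setminus A|<|A\setminus B|$.*
2. *If $A'$ and $B$ are infinite, then $A\cap B$ is a fragment with stem $(y,z)$.*

*Proof.* Let $(A,S,A')$ and $(B,T,B')$ be the two separations. We have $y\in A\cap B'$. Since each separation has only one crossing edge, we also have $x\notin B$ and $z\notin A'$.

(1) Let $U:=U(A,B')$. We claim that $|U|\ge k-1$.

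The corner at $A\cap B'$ has the crossing edges $xy$ and $yz$ and no others. If $A\cap B'=\{y\}$, then $y$ has degree at most $|U|+2$, and the claim follows since $y$ is large. Otherwise,
$$\big((A\cap B')\setminus\{y\},\;U\cup\{y\},\;A'\cup B\big)$$
is a separation without crossing edges, and the claim follows from Lemma 2.3.

By (2.1), we now have $|U(A',B)|\le k-1$. None of $x,y,z$ lies in $A'\cap B$. So if this set were non-empty, its corner would have no crossing edge and hence order less than $k$. Thus $A'\cap B=\emptyset$, and $B\setminus A=B\cap S$ is finite.

The inequality $|U|\ge|S|$ says that $|A\cap T|\ge|B\cap S|$. As $A\setminus B$ contains both $A\cap T$ and the vertex $y\notin T$, this proves (1).

(2) By (1), we have $B\subseteq A\cup S$ and $A'\subseteq B'\cup T$. Since $A'$ and $B$ are infinite, both $A\cap B$ and $A'\cap B'$ are non-empty.

The only possible crossing edge of the corner at $A\cap B$ is $yz$, and the only possible one of the corner at $A'\cap B'$ is $xy$. By (2.1), the orders of these two corners therefore sum to at most $2k$. By Lemma 2.3, equality holds and both have order exactly $k$. Hence $yz$ is a crossing edge of the corner at $A\cap B$, and $|U(A,B)|=k-1$. ∎

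Since every fragment with stem $(y,x)$ is the opposite of one with stem $(x,y)$, we may restate the first assertion of Lemma 3.3(1) as follows.

**Corollary 3.4.** *If $x$ and $z$ are distinct neighbours of a large vertex $y$, then every fragment with stem $(y,x)$ is disjoint from every fragment with stem $(y,z)$.* ∎

The second assertion of Lemma 3.3(1) restricts the cycles and rays that consist of large vertices.

**Proposition 3.5.**

1. *Every finite cycle in $X$ contains a small vertex.*
2. *If $x_0x_1\dots$ is a ray of large vertices, then every fragment with stem $(x_0,x_1)$ is infinite.*

*Proof.* Given such a cycle without small vertices, or such a ray, with consecutive vertices $x_0,x_1,\dots$, choose fragments $A_i$ with stems $(x_i,x_{i+1})$. On the cycle, we read indices modulo its length.

(1) Every set $A_{i+1}\setminus A_i$ is finite by Lemma 3.3(1). Going round the cycle, we see that every set $A_i\setminus A_j$ is finite. So the numbers $a_i:=|A_i\setminus\bigcap_jA_j|$ are finite. But Lemma 3.3(1) gives $a_{i+1}<a_i$ for all $i$, which is impossible on a cycle.

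(2) If $A_0$ were finite, then Lemma 3.3(1) would give an infinite decreasing sequence $|A_0|>|A_1|>\cdots$ of natural numbers. ∎

### 3.3. Chains of fragments and their limits

A *chain* of fragments is a non-empty set of fragments that is linearly ordered by inclusion. Its members may have completely different separators, so its intersection need not be a fragment. The next lemma shows that we can nevertheless continue the chain as long as its intersection contains a large vertex.

**Lemma 3.6.** *Let $\mathcal A$ be a chain of fragments, and let $v\in\bigcap\mathcal A$ be a large vertex. Then some fragment is contained in $\bigcap\mathcal A\setminus\{v\}$.*

*Proof.* Let $w_0,\dots,w_k$ be distinct neighbours of $v$, and let $B_j$ be a fragment with stem $(v,w_j)$. These fragments avoid $v$, and they are pairwise disjoint by Corollary 3.4.

Consider any $A\in\mathcal A$, with separator $S$ and tail $x$. Since $|S\cup\{x\}|=k$, some $B_j$ avoids $S\cup\{x\}$. Its head $w_j$ is a neighbour of $v\in A$ outside $S\cup\{x\}$, and so lies in $A$. Hence $B_j\subseteq A$ by Lemma 3.2(2).

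Thus the finite sets $\{j: B_j\subseteq A\}$ with $A\in\mathcal A$ are non-empty. They are linearly ordered by inclusion, so they have a common element. ∎

Applying Lemma 3.6 repeatedly to chains with one member yields the following.

**Corollary 3.7.** *Every fragment without small vertices contains infinitely many vertices.* ∎

If no vertex is left in the intersection of a chain, then we find an end in it, provided that the chain keeps away from its own separators.

**Lemma 3.8.** *Let $\mathcal A$ be a chain of fragments such that*

1. *no vertex lies in all members of $\mathcal A$, and*
2. *every member of $\mathcal A$ contains the closure of some member of $\mathcal A$.*

*Then $\bigcap\mathcal A$ contains an end of degree at most $k$ in $X$.*

*Proof.* Let $Z\subseteq V(G)$ be finite. By (1), some member of $\mathcal A$ avoids $Z$. By Lemma 3.2(1), this member lies in $\hat C_Z$ for some component $C_Z$ of $G-Z$. Since any two members of $\mathcal A$ meet, $C_Z$ does not depend on the member chosen, and $C_{Z'}\subseteq C_Z$ whenever $Z\subseteq Z'$.

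Let $\omega$ be the end given by Theorem 2.1. Every neighbourhood of $\omega$ contains a member of $\mathcal A$, and hence meets all its members. So $\omega$ lies in the closure of every member. In particular $\omega\in X$, and by (2) we have $\omega\in\bigcap\mathcal A$.

Suppose that $X$ contains $k+1$ arcs that end in $\omega$ and are otherwise disjoint. As the space of ends is totally disconnected, each of these arcs contains a vertex. By shortening the arcs, we may assume that they start in vertices.

By (1), there is an $A\in\mathcal A$ that contains none of these $k+1$ starting vertices. Let $(A,S,A')$ be its separation and $y$ its head, and put $S^+:=S\cup\{y\}$. Then $(A\setminus\{y\},S^+,A')$ is a separation without crossing edges, and $\omega\in A\setminus\{y\}$.

If one of our arcs avoided $S^+$, then it would lie in $X-S^+$ and join $A'$ to $A\setminus\{y\}$, contrary to Lemma 2.2. So all $k+1$ arcs meet $S^+$. But $|S^+|=k$ and $\omega\notin S^+$, a contradiction. ∎

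## 4. The splitting theorem

If only vertices are deletable, then all fragments are closed, and condition (2) of Lemma 3.8 holds automatically. In this section we show how to ensure it when ends are deletable too. Throughout the section, we assume that $k\ge2$.

**Theorem 4.1** (Splitting theorem). *Assume that $D=V(X)$ or $k\ge3$. Then every fragment $A$ without small vertices contains two disjoint fragments whose closures also lie in $A$.*

The proof takes place inside a tree. Let $xy$ be a bridge of the graph $H$ formed by the vertices and edges of $X$, and let $T$ be the component of $H-xy$ that contains $y$. If all vertices of $T$ are large, then we call $T$ a *branch* with *root* $y$.

By Proposition 3.5(1), a branch $T$ is a tree, and each of its vertices has at least $k\ge2$ children. For $t\in T$, the subtree $T_t$ consisting of $t$ and its descendants is again a branch.

We divide the proof of Theorem 4.1 into three lemmas. The first one finds a branch.

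**Lemma 4.2.** *Let $W$ be an infinite set of large vertices that has only finitely many neighbours outside $W$. Then $W$ contains the vertex set of a branch.*

*Proof.* Let $Z_0$ and $Z_1$ be the sets of small and of large neighbours of $W$ outside $W$, respectively. By Proposition 3.5(1), the graph $F:=H[W\cup Z_1]$ is a forest.

Let $M$ consist of $Z_1$ and the neighbours of $Z_0$ in $W$. Since small vertices have finite degree, $M$ is finite. For every vertex in $W\setminus M$, all its edges in $H$ lie in $F$.

Only finitely many vertices lie in $M$ or on a path in $F$ between two vertices of $M$. Pick any other vertex $v\in W$. Among the components of $F-v$ that contain a neighbour of $v$, at most one meets $M$, and there are at least $k+1$ of them. Let $T$ be one that avoids $M$. Then $V(T)\subseteq W\setminus M$, so only one edge of $H$ leaves $T$. Hence $T$ is a branch. ∎

The second lemma shows that the fragments along a branch can be made to avoid any finite set of vertices.

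**Lemma 4.3.** *Let $T$ be a branch, and let $Z\subseteq V(G)$ be finite. Then there are two disjoint fragments that avoid $Z$ and have their heads in $T$.*

*Proof.* Call a fragment *descending* if its tail and its head both lie in $T$ and its head is a child of its tail. We first show that every descending fragment $A$ contains two disjoint descending fragments.

Let $(x,y)$ be the stem of $A$, let $z_1,z_2$ be distinct children of $y$, and let $B_i$ be a fragment with stem $(y,z_i)$. There is a ray in $T$ that starts with $y,z_i$. Since $x$ has a child other than $y$, there is also one that starts with $y,x$. So $B_1$, $B_2$ and the opposite of $A$ are infinite by Proposition 3.5(2).

By Lemma 3.3(2), the sets $A\cap B_1$ and $A\cap B_2$ are descending fragments. They are disjoint by Corollary 3.4.

Now choose a descending fragment $A$ with $|A\cap Z|$ minimum. If $A$ contained a vertex of $Z$, then one of two disjoint descending fragments in $A$ would miss it, contrary to the choice of $A$. So $A$ avoids $Z$, and two disjoint descending fragments in $A$ are as desired. ∎

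The third lemma allows us to avoid ends as well. It is the only place where we use that $k\ge3$.

**Lemma 4.4.** *Assume that $D=N(X)$ and $k\ge3$. Let $T$ be a branch, and let $p$ be an end in $X$. Then there is a vertex $t\in T$ such that $p\notin\overline{V(T_t)}$.*

*Proof.* Suppose not, and let $Z\subseteq V(G)$ be finite. If $T_t$ avoids $Z$, then it lies in a single component of $G-Z$. This component is $C(Z,p)$, since $p$ lies in the closure of $V(T_t)$.

Every vertex of $T$ has only finitely many ancestors, so $T_t$ meets $Z$ for only finitely many $t$. Hence all but finitely many vertices of $T$ lie in $C(Z,p)$. As $Z$ was arbitrary, no end other than $p$ lies in the closure of $V(T)$.

Therefore
$$\big(V(T),\;\{p\},\;N(X)\setminus(V(T)\cup\{p\})\big)$$
is a separation. Its only crossing edge is the bridge that defines $T$. So it has order $2<k$, contrary to Lemma 2.3. ∎

*Proof of Theorem 4.1.* Let $S$ be the separator and $x$ the tail of $A$. The set $W$ of vertices in $A$ is infinite by Corollary 3.7, and its neighbours outside $W$ lie in $S\cup\{x\}$. By Lemma 4.2, there is a branch $T$ with $V(T)\subseteq A$.

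If $S$ contains an end, then $D=N(X)$ and $k\ge3$. Applying Lemma 4.4 once for every end in $S$, we may thus assume that none of these ends lies in the closure of $V(T)$. For each end $p\in S$, choose a finite set $Z_p\subseteq V(G)$ such that $C(Z_p,p)$ avoids $T$. Let $Z$ be the union of the sets $Z_p$, the set $S\cap V(X)$, and $\{x\}$.

Let $B$ be either of the two fragments that Lemma 4.3 provides for $T$ and $Z$. It remains to show that $\overline B\subseteq A$.

By Lemma 3.2(1), we have $\overline B\subseteq\hat C$ for a component $C$ of $G-Z$ that meets $T$. No end $p\in S$ lies in $\hat C$, because otherwise $C\subseteq C(Z_p,p)$. The vertices in $S\cup\{x\}$ lie in $Z$. Hence $\overline B$ avoids $S\cup\{x\}$.

The head of $B$ lies in $A$, so Lemma 3.2(2) gives $B\subseteq A$. It follows that $\overline B\subseteq\overline A\setminus S\subseteq A$. ∎

## 5. Proofs of Theorems 1 and 2

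We begin with Theorem 2. The splitting theorem produces continuum many chains of fragments, and we extend each of them until Lemma 3.8 applies.

*Proof of Theorem 2.* Let $O$ be a neighbourhood of an end $\omega\in X$, and suppose that $O$ contains only finitely many small vertices. Choose a finite set $Z\subseteq V(G)$ such that $\hat C\subseteq O$ for $C:=C(Z,\omega)$, and such that $C$ contains no small vertex.

The set $W:=V(X)\cap V(C)$ is infinite, since $\omega$ lies in the closure of $V(X)$. Its neighbours outside $W$ lie in $Z$. By Lemmas 4.2 and 4.3, there is a fragment $A_\emptyset$ that avoids $Z$ and has its head in $C$. By Lemma 3.2(1), we have $A_\emptyset\subseteq\hat C$. In particular, $A_\emptyset$ contains no small vertex.

Let $\mathcal F$ be the set of all fragments contained in $A_\emptyset$. For $A,B\in\mathcal F$, write $B\prec A$ if $\overline B\subseteq A$ and $B\ne A$. This is a strict partial order.

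Using Theorem 4.1 recursively, we choose a fragment $A_s\in\mathcal F$ for every finite $0$–$1$ sequence $s$, such that $A_{s0}$ and $A_{s1}$ are disjoint and $A_{s0},A_{s1}\prec A_s$. Let $\sigma$ be an infinite $0$–$1$ sequence. By Zorn's lemma, the fragments $A_s$ for the initial segments $s$ of $\sigma$ lie in a maximal chain $\mathcal A_\sigma$ of $(\mathcal F,\prec)$.

**Claim.** *The chain $\mathcal A_\sigma$ satisfies both conditions of Lemma 3.8.*

*Proof of the claim.* Suppose that a vertex $v$ lies in all members of $\mathcal A_\sigma$. Then $v$ is large, so Lemma 3.6 yields a fragment $B\subseteq\bigcap\mathcal A_\sigma\setminus\{v\}$. By Theorem 4.1, there is a fragment $B^*$ whose closure lies in $B$. Then $B^*\prec A$ for all $A\in\mathcal A_\sigma$, contrary to the maximality of $\mathcal A_\sigma$. This proves condition (1).

Now let $A\in\mathcal A_\sigma$. By condition (1), some $B\in\mathcal A_\sigma$ does not contain the head of $A$. Then $B\prec A$, which proves condition (2). ∎

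By Lemma 3.8, there is an end $\omega_\sigma\in\bigcap\mathcal A_\sigma\subseteq O$ of degree at most $k$ in $X$. Since $A_{s0}$ and $A_{s1}$ are disjoint for every $s$, these $2^{\aleph_0}$ ends are distinct. ∎

*Proof of Theorem 1.* We may assume that $X$ has no small vertex.

(1) Let $\mathcal A$ be a maximal chain of fragments with respect to inclusion. By Lemma 3.6, no vertex lies in all its members. Since separators consist of vertices, every fragment is closed. So Lemma 3.8 yields an end of degree at most $k$.

(2) For $k=1$ the two notions of connectivity coincide, so let $k\ge3$. By Proposition 3.5(1), the vertices and edges of $X$ form a forest. This forest has minimum degree at least $k+1$ and hence contains a ray. The end of this ray lies in $X$, and Theorem 2 yields an end of degree at most $k$. ∎

## 6. Sharpness

All the graphs in this section are locally finite. Our first example shows that the ends in Theorems 1 and 2 are indispensable, and that neither the bound $k$ nor the number $2^{\aleph_0}$ can be improved.

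**Example 6.1.** Let $d>k\ge2$, let $T$ be the $d$-regular tree, and let $G$ be the Cartesian product of $T$ with $K^k$. Let $X$ be the closure of the union of the $k$ disjoint copies $T_1,\dots,T_k$ of $T$ in $G$. The $2^{\aleph_0}$ ends of $G$ correspond to those of $T$, and each lies in the closure of every $T_i$. All vertices have degree $d$ in $X$, and all ends have degree at least $k$.

To see that $X$ is $k$-node-connected, let $S$ be a set of fewer than $k$ nodes. Some $T_i$ avoids $S$, so $T_i$ and all the ends outside $S$ lie in one component of $X-S$. Every component of every $T_j-S$ has infinitely many ends of $G$ in its closure, since $d>k$. So $X-S$ is connected.

Now let $e$ be the copy in $T_i$ of an edge $uv$ of $T$. Deleting the interior of $e$ and the $k-1$ copies of $v$ outside $T_i$ disconnects $X$. Hence $X$ is edge-minimal for both notions of connectivity.

The second example shows that $k=2$ is a true exception in Theorem 1(2).

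**Example 6.2.** Let $d\ge3$, and let $T$ be the $d$-regular tree with a fixed root. Obtain $G$ from $T$ by adding, for every $n\ge1$, a path through the vertices at distance $n$ from the root. Then $G$ has only one end $\omega$. Let $X:=T\cup\{\omega\}$ be the closure of $T$.

The space $X-\omega=T$ is connected. For every vertex $v$, all components of $T-v$ are infinite and so have $\omega$ in their closure. Hence $X-v$ is connected too, and $X$ is 2-node-connected. It is edge-minimal, because deleting $\omega$ and the interior of any edge disconnects it.

However, all vertices of $X$ have degree $d$. The end $\omega$ has infinite degree, since $T$ contains infinitely many disjoint rays.

This is essentially the only obstruction for $k=2$. Indeed, the proof of Lemma 4.4 goes through for $k=2$ unless some branch has just one end in its closure. So Theorems 1 and 2 hold for all edge-minimally 2-node-connected subspaces without such a branch.

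By Proposition 3.5(1), Mader's Theorem 1.1 carries over to the finite cycles of our subspaces. The last example shows that it does not carry over to the topological circles of [4], even if ends of degree at most $k$ are allowed in place of vertices. For degrees of ends on such circles, see also [5].

**Example 6.3.** Take three disjoint copies $(G,X)$, $(G',X')$ and $(G'',X'')$ of Example 6.1, and let $\alpha$ and $\beta$ be distinct ends of $G$. Join a ray $r_0r_1\dots$ in $\alpha$ to a ray $r'_0r'_1\dots$ of $G'$ by adding the edges $r_nr'_n$. In the same way, join a ray in $\beta$ to a ray of $G''$.

In the resulting graph, the vertices and edges of the three subspaces have as their closure a space $Y$ that consists of $X$, with $X'$ attached in the point $\alpha$ and $X''$ attached in the point $\beta$. Deleting fewer than $k$ vertices leaves each of the three parts connected, so $Y$ is $k$-vertex-connected. Each of the parts can be disconnected by deleting any one of its edges and $k-1$ of its vertices, and this disconnects $Y$. So $Y$ is edge-minimal.

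The $\alpha$–$\beta$ double rays in $T_1$ and $T_2$ form, together with $\alpha$ and $\beta$, a circle in $Y$. Its vertices have degree $d>k$, and its two ends have degree at least $2k$.

## References

[1] R. Diestel, *Locally finite graphs with ends: a topological approach*, arXiv:0912.4213; published in three parts in Discrete Math. 310–312 (2010–2012).

[2] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.

[3] R. Diestel and D. Kühn, Graph-theoretical versus topological ends of graphs, *J. Combin. Theory Ser. B* 87 (2003), 197–206.

[4] R. Diestel and D. Kühn, On infinite cycles I, *Combinatorica* 24 (2004), 69–89.

[5] H. Bruhn and M. Stein, On end degrees and infinite cycles in locally finite graphs, *Combinatorica* 27 (2007), 269–291.

[6] R. Halin, A theorem on $n$-connected graphs, *J. Combin. Theory* 7 (1969), 150–154.

[7] W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen, *Arch. Math.* 23 (1972), 219–224.

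[8] W. Mader, Über minimal $n$-fach zusammenhängende, unendliche Graphen und ein Extremalproblem, *Arch. Math.* 23 (1972), 553–560.

[9] M. Stein, Ends and vertices of small degree in infinite minimally $k$-(edge-)connected graphs, *SIAM J. Discrete Math.* 24 (2010), 1584–1596.

[10] M. Stein, Extremal infinite graph theory, *Discrete Math.* 311 (2011), 1472–1496.
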